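\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{Approximation Schemes for Max-Cut and Max-2-CSP\\ on Kernel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kernel graph on $n$ points of a metric space gives the pair $u,v$ the weight $\kappa(d(u,v))$. We determine which continuous, positive, non-increasing kernels $\kappa$ admit an approximation scheme for max-cut:
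\begin{itemize}
\item If $\kappa(r)=O(\kappa(2r))$, as for every inverse power of the distance, we give a randomized $(1-\eps)$-approximation in time $2^{\poly(1/\eps)}\poly(n)$. It works in every metric space, and for every binary constraint satisfaction problem over a fixed alphabet.
\item For every other such kernel, max-cut is APX-hard, already for Euclidean point sets.
\end{itemize}
The algorithm extends to the ground energy of quantum spin systems with power-law interactions, for any exponent and any positions of the spins. In general metrics, approximation schemes were known for weights that \emph{grow} with the distance, by work of Fernandez de la Vega and Kenyon [JCSS~'01] and of Fernandez de la Vega, Kannan, Karpinski and Vempala [STOC~'05]. Those instances are essentially dense, and ours need not be. We cover them by a hierarchy of dense instances, and round a linear program while conditioning on only a constant number of levels at a time.
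\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

We study max-cut, and more general constraint satisfaction problems, on graphs whose weights measure similarity. The vertices are points of a metric space, and the pair $u,v$ has weight $\kappa(d(u,v))$ for a non-increasing function $\kappa$, the \emph{kernel}. Common choices in data analysis are the Gaussian kernel $e^{-r^2}$ and the Cauchy kernel $1/(1+r^2)$. In physics, the kernels $r^{-\alpha}$ describe Coulomb, dipolar and van der Waals interactions, and max-cut is the problem of finding a ground state of an Ising antiferromagnet. With arbitrary weights, max-cut has a $0.878$-approximation~\cite{GW95}, and it is APX-hard even on graphs of maximum degree three~\cite{AK00}.

Geometry is known to help when the weights increase with the distance. There is a polynomial-time approximation scheme (PTAS) for max-cut when the weights form a metric~\cite{FK01}. This extends to fixed positive powers of a metric and to arbitrary binary constraints~\cite{FKKV05}. Neither result assumes anything about the dimension. Both rely on the fact that, after rescaling the vertices by their degrees, the instance behaves like a dense one.

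Decreasing kernels do not have this property. Take the points $1,\dots,n$ on a line, with weights $1/|u-v|$. Each of the roughly $\log n$ distance scales carries about the same total weight. The instance is therefore far from dense, and cutting it into pieces of size $n^{o(1)}$ destroys almost all of its weight. A general metric may also have high dimension, and its important scales may vary from place to place.
\begin{quote}
For which decreasing kernels does max-cut have an approximation scheme on all metric spaces, or on Euclidean point sets of unrestricted dimension?
\end{quote}
We have not seen this counterpart of~\cite{FK01,FKKV05} posed in print. As far as we know, it was unanswered even for $\kappa(r)=1/r$ in Euclidean space. We answer it for all continuous positive kernels.

\subsection{Our Contribution}

Call a non-increasing kernel $\kappa\colon(0,\infty)\to(0,\infty)$ \emph{doubling} if $\sup_r\kappa(r)/\kappa(2r)<\infty$. Inverse powers and the Cauchy kernel are doubling. The Gaussian and exponential kernels are not. In Max-2-CSP, each pair of points carries its own satisfiable constraint over a fixed alphabet, and the goal is to maximize the weight of the satisfied constraints. Our main result is stated precisely as Theorem~\ref{thm:csp} in Section~\ref{sec:csp}.

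\begin{theorem}[Approximation Scheme (Informal)]\label{thm:intro-csp}
For every doubling kernel, Max-2-CSP on the kernel graph of an arbitrary $n$-point metric has a randomized $(1-\eps)$-approximation running in time $2^{\poly(1/\eps)}\poly(n)$.
\end{theorem}

The exponent of $n$ is an absolute constant, and the algorithm reads only the weights and constraints. For $\kappa(r)=r^{-\alpha}$ with $\alpha\ge1$, the first factor is $\exp((2\alpha/\eps)^{O(\alpha)})$. The doubling condition is also necessary (Theorem~\ref{thm:hard}), so the answer is the same for Euclidean and for general metrics.

\begin{theorem}[Hardness (Informal)]\label{thm:intro-hard}
For every continuous, positive, non-increasing kernel that is not doubling, max-cut on kernel graphs of Euclidean point sets is APX-hard.
\end{theorem}

Our last result concerns quantum systems in which the interaction between two qubits at distance $r$ has norm at most $r^{-\alpha}$. On a $D$-dimensional grid, the case $\alpha>D$ can be handled by cutting the grid into boxes, as for short-range systems~\cite{BBT09}. For $\alpha<D$ the longest pairs dominate, and methods for dense systems apply~\cite{BH16}. Neither argument covers $\alpha=D$, which includes dipoles in three dimensions, or general positions. Theorem~\ref{thm:quantum} in Section~\ref{sec:quantum} covers all of these cases.

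\begin{theorem}[Long-Range Hamiltonians (Informal)]\label{thm:intro-quantum}
For every fixed $\alpha>0$ and any positions of $n$ qubits in a metric space, the ground energy of such a system can be approximated to within $\eps\sum_{uv}d(u,v)^{-\alpha}$ by a randomized classical algorithm in time $2^{\poly(1/\eps)}\poly(n)$.
\end{theorem}

\subsection{Technical Overview}

A dense instance is solved by guessing the labels of a small random sample, or \emph{seed}. From the seed, every variable can estimate what each of its labels would contribute. Our plan is to write a kernel graph, up to a small loss, as a sum of dense instances on a nested family of clusters, and to give each cluster a seed. Two things stand in the way.
\begin{itemize}
\item \textbf{Challenge \#1: Dimension.} Partitioning a general metric into clusters of diameter $\Delta$ may separate a pair at distance $r$ with probability about $(r/\Delta)\log n$. We need $\Delta/r$ to be a constant, or the clusters will not be dense.
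\item \textbf{Challenge \#2: Depth.} A variable may belong to $\log n$ equally important clusters. Guessing all of their seeds takes time $n^{\poly(1/\eps)}$.
\end{itemize}

\paragraph{The Kernel Bounds the Dimension on Average.} The factor $\log n$ is really the logarithm of the rate at which balls around the pair grow. Let $\kappa(r)=r^{-\alpha}$, and suppose that the ball of radius $Tr$ around $u$ has far more than $T^{\alpha}$ times as many points as the ball of radius $r$. Then the pairs at $u$ of length about $r$ weigh little compared with the longer ones. So, for a pair drawn according to its weight, balls typically grow as they would in dimension $O(\alpha)$. Lemma~\ref{lem:growth} makes this precise. It lets us discard an $\eps$ fraction of the weight and bound the rest by a hierarchy of uniform weights, whose total is only $\poly(1/\eps)$ times the original (Theorem~\ref{thm:cover}).

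\paragraph{Conditioning on Few Seeds.} We treat the seeds as random variables in a linear program, which knows the joint distribution of any constant number of seeds along a path of the hierarchy. The rounding walks down from the root. It samples the seed of a cluster only if doing so would noticeably change the distributions of the labels in that cluster. If the change is small, the seed can be ignored at little cost. If it is large, the labels lose entropy, and this can happen only a constant number of times to an average variable.

\paragraph{Uneven Degrees.} The last statement is about a uniformly random variable, whereas most of the weight may lie on a few exceptional ones. We therefore renew the allowance of seeds whenever the degree accumulated along the path doubles. To keep the total bounded, we forget all sampled seeds once every $1/\delta$ doublings, with a random offset. Forgetting harms only the clusters above that point, and these account for an $O(\delta)$ fraction of each variable's degree in expectation (Theorem~\ref{thm:solve}).

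\paragraph{Application to Hamiltonians.} After a small random set of qubits is measured, most pairs inside a large cluster are nearly uncorrelated. Entanglement is then needed only within clusters of constant size. Each of these becomes one classical variable.

\subsection{Related Work}

Exhaustive sampling for dense instances is due to~\cite{AKK99,F96}. Our estimated contributions, computed from one seed shared by all variables, are of the kind used there and in the greedy algorithms of~\cite{MS08,MW25}. Checking such estimates inside a linear program is from~\cite{AKK99}. Conditioning a relaxation until correlations are small, with entropy or variance as the potential, is from~\cite{BRS11,RT12}; see~\cite{YZ14} for dense instances. We use the random partitions of~\cite{CKR04} at all scales, as in~\cite{FRT04}. The measurement argument in Section~\ref{sec:quantum} is that of Brand\~ao and Harrow~\cite{BH16}.

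The closest recent work is by DeHaan and Lee~\cite{DL26}. They give a PTAS for Max-2-CSP on unweighted interval graphs by deleting a few edges to bound the rank-width, and then guessing a seed at every level of a balanced recursion. At rank-width $r$ this takes time $n^{O(r/\eps^2)}$. For max-cut itself, schemes with a fixed exponent of $n$ are known for bounded clique-width~\cite{L14} and for interval graphs~\cite{AA26}. These results do not address kernel weights.

Conditions similar to doubling are known to govern other problems on high-dimensional kernel graphs, namely density estimation~\cite{BCIS18} and spectral sparsification~\cite{ACSS20}. Those works ask for fast algorithms for problems that are solvable in polynomial time.

\section{Transitive Weights and Hierarchies}\label{sec:structure}

Throughout, $V$ is a set of $n\ge2$ points, and $\sum_{uv}$ ranges over unordered pairs of distinct points. Input numbers are rational, $N$ is the length of the input, and $\log$ is in base two. We use only one property of doubling kernels.

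\begin{definition}[Transitive Weights]\label{def:transitive}
For $C\ge2$, symmetric weights $w_{uv}>0$ are \emph{$C$-transitive} if
\[ w_{uz}\ge\frac1C\min\{w_{uv},w_{vz}\}\qquad\text{for all distinct }u,v,z\in V. \]
We write $W=\sum_{uv}w_{uv}$ and $\beta=\lceil2\log C\rceil$.
\end{definition}

If $\kappa$ is non-increasing and $\kappa(r)\le C\kappa(2r)$ for all $r$, the weights $\kappa(d(u,v))$ are $C$-transitive, because $d(u,z)\le2\max\{d(u,v),d(v,z)\}$. Changing each weight by a bounded factor changes $C$ by a bounded factor, so irrational weights may be rounded.

\begin{definition}[Instance]
An \emph{instance} over the alphabet $[q]$, $q\ge2$, consists of unary payoffs $f_u\colon[q]\to\R$ and binary payoffs $f_{uv}\colon[q]^2\to\R_{\ge0}$ with $f_{uv}(a,b)=f_{vu}(b,a)$. The value of a labeling $x\in[q]^V$ is
\[ \val(x)=\sum_uf_u(x_u)+\sum_{uv}f_{uv}(x_u,x_v), \]
and $\OPT$ is the largest value of a labeling.
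\end{definition}

\begin{definition}[Hierarchy]
A \emph{hierarchy} is a rooted tree with leaf set $V$, together with a \emph{cap} $c_t>0$ for every internal node $t$. Let $V_t$ be the set of leaves below $t$, let $n_t=|V_t|$, and let $t(u,v)$ be the lowest common ancestor of $u$ and $v$.
\begin{itemize}
\item The \emph{depth} is the largest number of internal ancestors of a leaf.
\item The \emph{cost} is $\Lambda=\sum_t\lambda_t$, where $\lambda_t=c_tn_t^2$.
\item Given weights $w$, the pair $uv$ is \emph{covered} if $w_{uv}\le c_{t(u,v)}$.
\end{itemize}
\end{definition}

\subsection{Main Structural Theorems}

The first theorem finds a cheap hierarchy that covers most of the weight. The second solves any instance bounded by a hierarchy, with error proportional to the cost.

\begin{theorem}\label{thm:cover}
Given $C$-transitive weights and $\eps\in(0,1)$, a randomized polynomial-time algorithm outputs a hierarchy with the following properties:
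\begin{itemize}
\item Its depth is at most $\log n$, and its cost is at most $\Gamma W$ for an explicit $\Gamma=\Gamma(\beta,\eps)=(\beta/\eps)^{O(\beta)}$.
\item The expected total weight of the uncovered pairs is at most $\eps W$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:solve}
Suppose we are given $\delta\in(0,1/2)$, a hierarchy of depth $D$ and cost $\Lambda$, and an instance with $f_{uv}\le c_{t(u,v)}$ for all pairs. A randomized algorithm running in time $\exp(O(\delta^{-7}\log^3q))\cdot\poly(N,2^D)$ outputs a labeling $\bx$ with
\[ \E[\val(\bx)]\ge\OPT-7\delta\Lambda. \]
\end{theorem}

The proofs are in Sections~\ref{sec:cover} and~\ref{sec:solve}. We first derive the applications.

\section{Max-2-CSP on Kernel Graphs}\label{sec:csp}

\subsection{The Approximation Scheme}

\begin{theorem}\label{thm:csp}
Suppose we are given $\eps\in(0,1)$, $C$-transitive weights $w$, and an instance with $f_{uv}\le w_{uv}$ for all pairs. A randomized algorithm running in time $\exp\big((\beta/\eps)^{O(\beta)}\log^3q\big)\cdot\poly(N)$ outputs a labeling $\bx$ with
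\[ \E[\val(\bx)]\ge\OPT-\eps W. \]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cover} with accuracy $\eps/2$, and replace $f_{uv}$ by zero on every uncovered pair. This does not increase the value of any labeling, and it lowers $\OPT$ by at most $\eps W/2$ in expectation. Then apply Theorem~\ref{thm:solve} with $\delta=\eps/(14\Gamma)$. The further loss is at most $7\delta\Gamma W=\eps W/2$, and $2^D\le n$.
\end{proof}

In Max-2-CSP there are no unary payoffs, and $f_{uv}$ is $w_{uv}$ times the indicator of a satisfiable constraint. A uniformly random labeling shows that $\OPT\ge W/q^2$. Running the algorithm with accuracy $\eps/q^2$ proves Theorem~\ref{thm:intro-csp}. Since $\OPT-\val(\bx)\ge0$, Markov's inequality and repetition turn the guarantee in expectation into one that holds with high probability.

\subsection{Hardness for the Remaining Kernels}

A kernel graph is given by its weight matrix, which may be scaled by a common positive factor.

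\begin{theorem}\label{thm:hard}
There is an absolute constant $\eps_0>0$ such that the following holds. If $\kappa\colon(0,\infty)\to(0,\infty)$ is continuous, non-increasing and not doubling, then it is NP-hard to approximate max-cut within $1-\eps_0$ on $\kappa$-kernel graphs of Euclidean point sets.
\end{theorem}

\begin{proof}
Let $\gamma=\sqrt{3/2}$. Since $\gamma^4>2$,
\[ \frac{\kappa(2r)}{\kappa(r)}\ge\prod_{i=0}^3\frac{\kappa(\gamma^{i+1}r)}{\kappa(\gamma^ir)}. \]
The left side has infimum zero, and hence so does $\kappa(\gamma r)/\kappa(r)$. This ratio is positive and continuous, so it takes every sufficiently small positive value.

We reduce from max-cut on graphs $G$ of maximum degree three, which is APX-hard~\cite{AK00}. We may assume that $G$ has no isolated vertices and that its number $n$ of vertices is large. Map each vertex to the indicator vector of its incident edges, padded with private coordinates so that it has exactly three ones. Adjacent vertices are then at distance $2$, and all other pairs are at distance $\sqrt6=2\gamma$. Scale these points by $r/2$, where $\kappa(\gamma r)/\kappa(r)=n^{-2}$.

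After division by $\kappa(r)$, the kernel graph has weight $1$ on the edges of $G$ and $n^{-2}$ elsewhere. The reduction outputs this matrix, and does not need to compute $r$. Each cut has weight within $1/2$ of its size in $G$. The maximum cut of $G$ has size at least $n/4$, so the gap is preserved up to $o(1)$.
\end{proof}

\section{Long-Range Quantum Hamiltonians}\label{sec:quantum}

Place a qubit at each point of $V$, and let $H=\sum_uH_u+\sum_{uv}H_{uv}$, where each term is Hermitian and acts on the indicated qubits. Write $E_0(H)$ for the smallest eigenvalue of $H$. States are density matrices, and subscripts on a state denote its marginals. On matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

\begin{theorem}\label{thm:quantum}
Suppose we are given $\eps\in(0,1)$, $C$-transitive weights $w$, and $H$ with $\|H_{uv}\|\le w_{uv}$ for all pairs. A randomized classical algorithm running in time $\exp\big((\beta/\eps)^{O(\beta)}\big)\cdot\poly(N)$ outputs a state $\sigma$, given as a tensor product of states on at most $(\beta/\eps)^{O(\beta)}$ qubits each, with
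\[ \E[\tr(H\sigma)]\le E_0(H)+\eps W. \]
\end{theorem}

The energy of $\sigma$ is at least $E_0(H)$ and can be computed within the same time, so Theorem~\ref{thm:intro-quantum} follows.

Apply Theorem~\ref{thm:cover} with accuracy $\eps/4$, and let $H'$ be $H$ without the terms of uncovered pairs. Then $\E\|H-H'\|\le\eps W/4$, and the covered pairs have total weight at most $\Lambda/2$. Set
\[ \delta=\frac{\eps}{166\,\Gamma}\qquad\text{and}\qquad s=\lceil\delta^{-3}\rceil. \]
If $n\le s$, we diagonalize $H$ directly. Otherwise, the \emph{blocks} are the leaf sets of the maximal subtrees with at most $s$ leaves. They partition $V$, and $n_{t(u,v)}>s$ whenever $u$ and $v$ are in different blocks.

\subsection{Removing Entanglement Between Blocks}

\begin{lemma}\label{lem:product}
Some tensor product $\sigma$ of states on the blocks has $\tr(H'\sigma)\le E_0(H')+78\delta\Lambda$.
\end{lemma}

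\begin{proof}
We follow the method of~\cite{BH16}. Let $\rho$ be a ground state of $H'$. Consider measuring each qubit $u$ in an independent, uniformly random Pauli basis. Let $X_u$ record the basis and the sign, so that it takes six values.

\emph{Measurements detect correlation.} Let $\tau$ be any state of two qubits $u,v$, measured in this way. For each of the three Pauli matrices $P$, let $\phi_P(X_u)$ be the sign if the basis is $P$, and zero otherwise. Then
\[ \tau-\tau_u\otimes\tau_v=\frac14\sum_{P,Q}9\,\mathrm{Cov}\big(\phi_P(X_u),\phi_Q(X_v)\big)\,P\otimes Q. \]
By Pinsker's inequality, each of the nine covariances is at most $\sqrt{2I(X_u;X_v)}$ in absolute value, where information is measured in nats. As $\|P\otimes Q\|_1=4$,
\begin{equation}\label{eq:tomography}
\|\tau-\tau_u\otimes\tau_v\|_1\le81\sqrt{2I(X_u;X_v)}.
\end{equation}

\emph{Conditioning removes correlation.} Draw $p$ uniformly from $[0,\delta]$, and put each qubit in a set $S$ independently with probability $p$. For the outcomes of measuring $\rho$, let $I_{uv}=\E_{p,S}\,I(X_u;X_v\mid X_{S\setminus\{u,v\}})$. As a function of $p$, the expected conditional entropy $\E_S\Ent(X_u\mid X_{S\setminus\{u\}})$ lies in $[0,\ln6]$. Its derivative is $-\sum_{v\ne u}\E_S\,I(X_u;X_v\mid X_{S\setminus\{u,v\}})$. Integrating over $p$ gives
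\begin{equation}\label{eq:info}
\sum_{v\ne u}I_{uv}\le\frac{\ln6}{\delta}\qquad\text{for every }u.
\end{equation}

\emph{The product state.} Measure only the qubits in $S$, and let $\rho'$ be the state of the others given the outcomes. Put
\[ \sigma=\bigotimes_{u\in S}\rho_u\ \otimes\bigotimes_{\text{blocks }A}\rho'_{A\setminus S}. \]
For fixed $S$, the average of $\rho'$ over the outcomes is $\rho_{V\setminus S}$. So every one-qubit term has the same expected energy in $\sigma$ as in $\rho$, and so does every term on two unmeasured qubits of one block. A pair meets $S$ with probability at most $\delta$, and its energy then changes by at most $2w_{uv}$. These changes total at most $\delta\Lambda$ in expectation.

For an unmeasured pair in different blocks, $\sigma$ replaces $\rho'_{uv}$ by $\rho'_u\otimes\rho'_v$. Fix $t$ with $n_t>s$. By~\eqref{eq:tomography} and Jensen's inequality, followed by Cauchy--Schwarz and~\eqref{eq:info}, the expected change on such pairs with $t(u,v)=t$ is at most
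\[ \frac{81c_t}{2}\sum_{u\in V_t}\sum_{v\in V_t\setminus\{u\}}\sqrt{2I_{uv}}\le\frac{81\lambda_t}{2}\sqrt{\frac{2\ln6}{\delta n_t}}\le77\delta\lambda_t. \]
Summing over $t$ proves the bound in expectation, and hence for some outcome.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantum}}

We build an instance whose variables are the blocks. Let $\mathcal N$ be a set of $O(\delta^{-3})$ one-qubit states such that every one-qubit state is within $\delta$ of one of them in trace norm. A label of a block $A$ is a tuple $a=(a_u)_{u\in A}\in\mathcal N^A$. Padding with ignored coordinates gives a common alphabet of size $q=|\mathcal N|^s$.

Let $H'_A$ be the sum of the terms of $H'$ inside $A$. For each label $a$, compute a state $\sigma^{A,a}$ on $A$ that minimizes $\tr(H'_A\sigma)$, up to an additive $\delta\Lambda/n$, subject to $\|\sigma_u-a_u\|_1\le2\delta$ for all $u\in A$. This is a semidefinite program of dimension $2^{O(s)}$. Mixing $\bigotimes_ua_u$ with weight $\delta/2$ of the maximally mixed state gives an explicit interior point, so it can be solved in time $2^{O(s)}\poly(N)$. Define
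\[ f_A(a)=-\tr(H'_A\sigma^{A,a}),\qquad f_{AA'}(a,a')=\sum_{\substack{u\in A,\ v\in A'\\ uv\text{ covered}}}\Big(w_{uv}-\tr\big(H_{uv}(a_u\otimes a'_v)\big)\Big). \]
Contract each block to a leaf and multiply all caps by $2s^2$. The resulting hierarchy bounds these binary payoffs, has depth at most $\log n$, and costs at most $2s^2\Lambda$. Theorem~\ref{thm:solve} with accuracy $\delta/(14s^2)$ finds, in the claimed time, a labeling $\bx$ with $\E[\val(\bx)]\ge\OPT-\delta\Lambda$. We output $\sigma=\bigotimes_A\sigma^{A,\bx_A}$.

Let $W'\le\Lambda/2$ be the covered weight between different blocks. Replacing each one-qubit marginal of $\sigma$ by its label changes the energy of such a pair by at most $4\delta w_{uv}$. Hence
\[ \tr(H'\sigma)\le W'-\val(\bx)+2\delta\Lambda. \]
Conversely, round the marginals of the state in Lemma~\ref{lem:product} to $\mathcal N$. Its block states are feasible for the resulting labels, so the unary payoffs lose at most $\delta\Lambda$ in total. Each pair between blocks loses at most $2\delta w_{uv}$. Hence $\OPT\ge W'-E_0(H')-80\delta\Lambda$.

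Together these give $\E[\tr(H'\sigma)]\le E_0(H')+83\delta\Lambda\le E_0(H')+\eps W/2$ for every fixed hierarchy. Passing from $H'$ to $H$ costs at most $2\,\E\|H-H'\|\le\eps W/2$. \qed

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

By Lemma~\ref{lem:metric} in the appendix, we can compute from the weights a metric $d$ on $V$ with
\begin{equation}\label{eq:metric}
\big(2d(u,v)\big)^{-\beta}\le w_{uv}\le\big(2/d(u,v)\big)^{\beta}.
\end{equation}
All distances in this section refer to this metric.

\subsection{Balls Grow Slowly on Average}

Fix $u\in V$, and list the other points as $z_1,\dots,z_{n-1}$ in non-decreasing order of distance from $u$. Write $d_j=d(u,z_j)$ and $w_j=w_{uz_j}$. The inner sum below measures, on a logarithmic scale, how much the ball around $u$ grows between the radii $d_j$ and $Td_j$.

\begin{lemma}\label{lem:growth}
For every integer $T\ge1$,
\[ \sum_jw_j\sum_{\substack{l>j\\ d_l\le Td_j}}\frac1l\le\big(\beta\ln(4T)+1\big)\sum_jw_j. \]
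\end{lemma}

\begin{proof}
Let $K=(4T)^\beta$. The terms with $j<l\le Kj$ contribute at most $\ln K\cdot\sum_jw_j$. In every remaining term, $d_l\le Td_j$ and~\eqref{eq:metric} give $w_j\le(2T/d_l)^\beta\le Kw_l$. For a fixed $l$, fewer than $l/K$ indices $j$ satisfy $Kj<l$. So the remaining terms contribute at most $\sum_l(l/K)\cdot Kw_l/l=\sum_lw_l$.
\end{proof}

\subsection{The Random Partitions}

Let $s_0\ge3$ be the least integer with $16\beta(s_0+4)2^{-s_0}\le\eps$, and let $M=2^{s_0}=O((\beta/\eps)^2)$. The \emph{level} of a pair $uv$ is the integer $i$ with $Md(u,v)\le2^i<2Md(u,v)$. Fewer than $n^2$ levels occur, and we consider only those.

For each level $i$, draw a partition $\mathcal Q_i$ as in~\cite{CKR04}. Choose a radius $r$ uniformly from $[2^{i-2},2^{i-1}]$ and an independent, uniformly random order of $V$. The \emph{center} of $u$ is the first point in this order within distance $r$ of $u$, and points with the same center form a part. Let $\mathcal P_i$ be the common refinement of the $\mathcal Q_{i'}$ with $i'\ge i$. The partitions $\mathcal P_i$ are nested, and the parts of $\mathcal P_i$ have diameter at most $2^i$. A pair of level $i$ is \emph{kept} if it lies inside a part of $\mathcal P_i$.

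\begin{lemma}\label{lem:kept}
The expected weight of the pairs that are not kept is at most $\eps W$.
\end{lemma}

\begin{proof}
A pair that is not kept is separated by some $\mathcal Q_i$ with $2^i\ge Md(u,v)$. Charge it to the endpoint whose center comes earlier. Call this endpoint $u$, write the other as $v=z_j$, and let $z$ be the center of $u$. Since $z$ is not the center of $v$,
\[ d(u,z)\le r<d(v,z)\le d(u,z)+d_j. \]
As $M\ge8$, we have $r\ge2d_j$, and so $d(u,z)>d_j$. Thus $z=z_l$ for some $l>j$ with $d_l\le2^{i-1}$.

For a given $l$, this requires $r\in[d_l,d_l+d_j)$, which has probability at most $4d_j/2^i$. It also requires $z_l$ to come first among $z_1,\dots,z_l$, an independent event of probability $1/l$. Define $s\ge s_0$ by $2^sd_j\le2^i<2^{s+1}d_j$. Different levels $i$ give different values of $s$, and $d_l\le2^sd_j$. Therefore $uz_j$ is charged to $u$ with probability at most
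\[ \sum_{s\ge s_0}4\cdot2^{-s}\sum_{\substack{l>j\\ d_l\le2^sd_j}}\frac1l. \]
Multiply by $w_j$, sum over $j$ using Lemma~\ref{lem:growth}, and then sum over $u$. The expected charged weight is at most
\[ 2W\sum_{s\ge s_0}4\cdot2^{-s}\cdot\beta(s+3)=16\beta(s_0+4)2^{-s_0}W\le\eps W.\qedhere \]
\end{proof}

\subsection{From Partitions to a Hierarchy}

Let $\omega_i=(4M/2^i)^\beta$. By~\eqref{eq:metric}, every pair of level $i$ has weight at most $\omega_i$. A part $P$ with $|P|\ge2$ contains at least $|P|^2/4$ pairs, so
\begin{equation}\label{eq:cost}
\sum_i\sum_{\substack{P\in\mathcal P_i\\|P|\ge2}}\omega_i|P|^2\le4\sum_{uv}\ \sum_{i\,:\,2^i\ge d(u,v)}\omega_i\le8\sum_{uv}\Big(\frac{4M}{d(u,v)}\Big)^\beta\le8(8M)^\beta W.
\end{equation}

\paragraph{The Tree.} Let $\mathcal L$ consist of $V$ and all parts of size at least two. Any two of its members are nested or disjoint. For $P\in\mathcal L$, let $\widehat P$ be the largest member of $\mathcal L$ that contains $P$ and satisfies $\lfloor\log|\widehat P|\rfloor=\lfloor\log|P|\rfloor$. The internal nodes of the hierarchy are the distinct sets $\widehat P$, ordered by inclusion. The positive integer $\lfloor\log n_t\rfloor$ strictly decreases along every path from the root, so the depth is at most $\log n$. For the same reason, every internal node $t$ satisfies
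\begin{equation}\label{eq:geometric}
\sum_{t'\,:\,V_{t'}\subseteq V_t}n_{t'}^2=\sum_{u\in V_t}\ \sum_{t'\,:\,u\in V_{t'}\subseteq V_t}n_{t'}\le4n_t^2.
\end{equation}

\paragraph{The Caps.} Let $b_t$ be the sum of $\omega_i$ over all $(i,P)$ with $P\in\mathcal P_i$, $|P|\ge2$ and $\widehat P=V_t$. At the root, add $W/n^2$ to make it positive. Let $c_t$ be the sum of $b_{t'}$ over $t$ and its ancestors.

A kept pair $uv$ of level $i$ lies in some $P\in\mathcal P_i$. Then $t(u,v)$ is $\widehat P$ or a descendant of it, so $c_{t(u,v)}\ge\omega_i\ge w_{uv}$. Thus all kept pairs are covered, and Lemma~\ref{lem:kept} bounds the uncovered weight. Finally, by~\eqref{eq:geometric}, the bound $|\widehat P|<2|P|$, and~\eqref{eq:cost},
\[ \Lambda\le4\sum_tb_tn_t^2\le4\big(1+32(8M)^\beta\big)W\le132(8M)^\beta W. \]
This proves Theorem~\ref{thm:cover} with $\Gamma=132(8M)^\beta$. \qed

\section{Proof of Theorem~\ref{thm:solve}}\label{sec:solve}

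In this section, ``node'' means internal node. We use the parameters
\[ k=\lceil\delta^{-4}\ln(2q)\rceil,\qquad B=\lceil1/\delta\rceil,\qquad R_0=\lceil\delta^{-2}\ln q\rceil,\qquad R=BR_0. \]

\paragraph{Notation.} For a node $t$ and $u,v\in V_t$, let $g^t_{uv}=f_{uv}/c_t$ if $u\ne v$ and $t(u,v)=t$, and let $g^t_{uv}=0$ otherwise. These functions take values in $[0,1]$. For families $m=(m_u)_{u\in V_t}$ and $h=(h_u)_{u\in V_t}$ of vectors in $\R^q$, define
\[ (G_tm)_u(a)=\frac1{n_t}\sum_{v\in V_t}\sum_{b\in[q]}g^t_{uv}(a,b)\,m_v(b),\qquad\langle h,m\rangle_t=\frac1{n_t}\sum_{u\in V_t}\sum_{a\in[q]}h_u(a)\,m_u(a), \]
and $F_t(m)=\langle G_tm,m\rangle_t$. Then $F_t$ is a quadratic form, it lies in $[0,1]$ when every $m_u$ is a probability distribution, and for all $m$,
\begin{equation}\label{eq:quadratic}
|F_t(m)|\le\Big(\frac1{n_t}\sum_{u\in V_t}\|m_u\|_1\Big)^2\le\frac1{n_t}\sum_{u\in V_t}\|m_u\|_1^2.
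\end{equation}
Identifying a label with the point mass on it, we have
\begin{equation}\label{eq:value}
\val(x)=\sum_uf_u(x_u)+\frac12\sum_t\lambda_tF_t(x).
\end{equation}

\subsection{Seeds and the Linear Program}

\begin{definition}[Seed and Estimated Contribution]
For each node $t$, draw $z_{t,1},\dots,z_{t,k}$ independently and uniformly from $V_t$. A \emph{seed} is an element $y$ of $\Sigma=[q]^k\cup\{\bot\}$. Its \emph{estimated contribution} at $t$ is
\[ h^{t,y}_u(a)=\frac1k\sum_{j=1}^kg^t_{u,z_{t,j}}(a,y_j)\quad\text{for }y\ne\bot,\qquad\text{and}\qquad h^{t,\bot}=0. \]
The amount by which it overestimates the contribution of $m$ is
\[ \err_t(y,m)=\frac1{n_t}\sum_{u\in V_t}\max_{a\in[q]}\big(h^{t,y}-G_tm\big)_u(a). \]
\end{definition}

When every $m_u$ is a probability distribution,
\begin{equation}\label{eq:overestimate}
\langle h^{t,y},m\rangle_t\le F_t(m)+\err_t(y,m).
\end{equation}

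For every leaf $u$ and every set $S$ of at most $R+1$ nodes above $u$, the linear program has a probability distribution $\mu_{S,u}$ on $\Sigma^S\times[q]$. We view it as the joint law of seeds $Y_S=(Y_t)_{t\in S}$ and a label $X_u$. There are two kinds of constraints.
\begin{itemize}
\item \textbf{Consistency.} If $S'\subseteq S$, then $\mu_{S',u}$ is the corresponding marginal of $\mu_{S,u}$. The law of $Y_S$ under $\mu_{S,u}$ does not depend on $u$.
\item \textbf{Accuracy.} Let $S$ be nonempty with lowest node $t$, and let $y\in\Sigma^S$ have positive probability. If $m_u$ denotes the law of $X_u$ given $Y_S=y$, for $u\in V_t$, then $\err_t(y_t,m)\le\delta$.
\end{itemize}
An accuracy constraint becomes linear when we multiply it by $\Pr[Y_S=y]$ and introduce a variable bounding each maximum. In that form it is vacuous when the probability is zero. The objective is to maximize
\begin{equation}\label{eq:objective}
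\sum_u\E[f_u(X_u)]+\frac12\sum_t\lambda_tL_t,\qquad\text{where}\quad L_t=\frac1{n_t}\sum_{u\in V_t}\E\big[h^{t,Y_t}_u(X_u)\big].
\end{equation}
There are at most $n2^D$ pairs $(S,u)$, and each distribution has $q^{O(kR)}=\exp(O(\delta^{-7}\log^3q))$ entries. So the program can be solved in the time allowed.

\begin{lemma}\label{lem:lp}
The program is always feasible, and the expectation of its optimum over the samples $z_{t,j}$ is at least $\OPT-\delta\Lambda$.
\end{lemma}

\begin{proof}
Fix an optimal labeling $x^*$. Let $y^*_t$ list its labels on $z_{t,1},\dots,z_{t,k}$, and put
\[ \eta_t=\frac1{n_t}\sum_{u\in V_t}\max_a\big|(h^{t,y^*_t}-G_tx^*)_u(a)\big|. \]
Each $h^{t,y^*_t}_u(a)$ is an average of $k$ independent variables in $[0,1]$ with mean $(G_tx^*)_u(a)$. Hoeffding's lemma and the standard bound on a maximum of sub-Gaussian variables give $\E[\eta_t]\le\sqrt{\ln(2q)/(2k)}\le\delta^2$. Hence $\Pr[\eta_t>\delta]\le\delta$.

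Take all the distributions to be point masses, with $X_u=x^*_u$, with $Y_t=y^*_t$ if $\eta_t\le\delta$, and with $Y_t=\bot$ otherwise. This is feasible, because $\err_t(\bot,x^*)\le0$. It has $L_t\ge F_t(x^*)-\delta-\mathbf 1\{\eta_t>\delta\}$, so $\E[L_t]\ge F_t(x^*)-2\delta$. Now compare~\eqref{eq:value} with~\eqref{eq:objective}.
\end{proof}

\subsection{The \textsc{Round} Sub-routine}

Fix the samples and an optimal solution of the program. A \emph{history} $\pi$ is an event $Y_S=y$ of positive probability, where the nodes of $S$ lie on one path from the root. For a leaf $u$ below all of $S$, let $m_u(\pi)$ be the law of $X_u$ given $\pi$.

\begin{definition}[Epochs and Bands]
For a node $t$, let $\Omega_t$ be the sum of $c_{t'}n_{t'}$ over $t$ and its ancestors. The \emph{epoch} of $t$ is $e(t)=\lfloor\log\Omega_t\rfloor$. For an offset $\theta$ drawn uniformly from $\{0,\dots,B-1\}$, the \emph{band} of $t$ is $\lfloor(e(t)-\theta)/B\rfloor$.
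\end{definition}

Epochs and bands never decrease along a path from the root. Writing $p(u)$ for the parent of a leaf $u$, we have
\begin{equation}\label{eq:degrees}
\sum_u\Omega_{p(u)}=\sum_tc_tn_t^2=\Lambda.
\end{equation}
The algorithm draws $\theta$ and calls the following procedure on the root, with the empty history.

\begin{framed}
\noindent\textbf{Sub-routine} $\textsc{Round}(t,\pi)$.
\begin{enumerate}
\item\label{ln:reset} If $t$ has a parent in a different band, let $\pi_t$ be the empty history. Otherwise let $\pi_t=\pi$.
\item For $y$ distributed as $Y_t$ given $\pi_t$, let $\pi_t^y$ be $\pi_t$ extended by $Y_t=y$. Compute
\[ J_t=\frac1{n_t}\sum_{u\in V_t}\E_y\big\|m_u(\pi_t^y)-m_u(\pi_t)\big\|_1^2. \]
\item\label{ln:sample} Call $t$ \emph{blocked} if $\pi_t$ contains $R_0$ nodes of epoch $e(t)$. Call $t$ \emph{active} if it is not blocked and $J_t>2\delta$. If $t$ is active, sample $y$ as above and let $\pi_t^+=\pi_t^y$. Otherwise let $\pi_t^+=\pi_t$.
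\item Process the children of $t$ with independent randomness. For a node $t'$, call $\textsc{Round}(t',\pi_t^+)$. For a leaf $u$, sample $\bx_u$ from $m_u(\pi_t^+)$.
\end{enumerate}
\end{framed}

Each of $\pi_t$ and $\pi_t^+$ contains nodes from a single band, and at most $R_0$ from each of its $B$ epochs. It therefore has at most $R$ nodes, and every conditional law used above is provided by the program. Let
\[ L_t(\pi)=\frac1{n_t}\sum_{u\in V_t}\E\big[h^{t,Y_t}_u(X_u)\mid\pi\big]. \]

\begin{observation}\label{obs:martingale}
For every fixed $\theta$, the following hold over the randomness of \textsc{Round}.
\begin{enumerate}
\item[(a)] Each $\bx_u$ has the law of $X_u$, and $\E[L_t(\pi_t)]=L_t$ for every node $t$.
\item[(b)] Given $\pi_t^+$, the labels below different children of $t$ are independent. If $u\in V_t$ and $p(u)$ is in the band of $t$, then the law of $\bx_u$ given $\pi_t^+$ is $m_u(\pi_t^+)$.
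\end{enumerate}
\end{observation}

\begin{proof}
Whether a node is active is determined before its seed is sampled, and the seed is drawn from its conditional law. By consistency, Line~\ref{ln:sample} therefore preserves the conditional expectation of $m_u(\cdot)$ for every leaf $u$ below the current node, and of $L_t(\cdot)$ for every node $t$ below it. For (a), start from the last node on the path at which the history was emptied, or from the root if there is none. For (b), each recursive call depends only on $\pi_t^+$ and fresh randomness, and Line~\ref{ln:reset} does not empty the history between $t$ and $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solve} assuming Lemmas~\ref{lem:node}, \ref{lem:blocked} and~\ref{lem:reset}}

The rounding loses value by ignoring seeds with small $J_t$, by reaching blocked nodes, and by emptying the history. The next three lemmas bound these losses in turn.

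\begin{lemma}\label{lem:node}
For every node $t$, we have $\E[F_t(m(\pi_t^+))]\ge L_t-3\delta-\Pr[t\text{ is blocked}]$.
\end{lemma}

\begin{lemma}\label{lem:blocked}
We have $\sum_t\lambda_t\Pr[t\text{ is blocked}]\le4\delta\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:reset}
We have $\sum_t\lambda_t\,\E[F_t(\bx)]\ge\sum_t\lambda_t\,\E[F_t(m(\pi_t^+))]-4\delta\Lambda$.
\end{lemma}

Together they give $\sum_t\lambda_t\E[F_t(\bx)]\ge\sum_t\lambda_tL_t-11\delta\Lambda$. By Observation~\ref{obs:martingale}(a), the unary payoffs are preserved in expectation. By~\eqref{eq:value} and~\eqref{eq:objective}, $\E[\val(\bx)]$ is therefore at least the optimum of the program minus $\frac{11}2\delta\Lambda$. Averaging over the samples and applying Lemma~\ref{lem:lp} gives $\E[\val(\bx)]\ge\OPT-7\delta\Lambda$. The rounding takes time polynomial in the size of the program. \qed

\subsection{Proof of Lemma~\ref{lem:node}}

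Condition on $\theta$ and $\pi_t$, and write $m=m(\pi_t)$ and $m^y=m(\pi_t^y)$. The history $\pi_t^y$ has at most $R+1$ nodes, of which $t$ is the lowest. By its accuracy constraint and~\eqref{eq:overestimate},
\[ L_t(\pi_t)=\E_y\langle h^{t,y},m^y\rangle_t\le\E_y[F_t(m^y)]+\delta. \]
There are three cases.
\begin{itemize}
\item If $t$ is active, the conditional expectation of $F_t(m(\pi_t^+))$ is $\E_y[F_t(m^y)]\ge L_t(\pi_t)-\delta$.
\item If $t$ is neither active nor blocked, then $m(\pi_t^+)=m$ and $J_t\le2\delta$. Since $F_t$ is a quadratic form and $\E_y[m^y]=m$, inequality~\eqref{eq:quadratic} gives
\[ \E_y[F_t(m^y)]-F_t(m)=\E_y[F_t(m^y-m)]\le J_t\le2\delta. \]
So $F_t(m)\ge L_t(\pi_t)-3\delta$.
\item If $t$ is blocked, then $F_t(m(\pi_t^+))\ge0\ge L_t(\pi_t)-1$.
\end{itemize}
Take expectations and use Observation~\ref{obs:martingale}(a). \qed

\subsection{Proof of Lemma~\ref{lem:blocked}}

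Fix $\theta$. Let $\mathcal T$ be a maximal connected set of nodes with a common epoch $e$, and let $t_0$ be its top node. The history $\pi_{t_0}$ contains no node of epoch $e$, and the history is not emptied at any other node of $\mathcal T$. For $u\in V_{t_0}$, let $N_u$ be the number of active nodes of $\mathcal T$ above $u$.

Along the path to each leaf, the decreases in entropy telescope. Hence
\[ \sum_{t\in\mathcal T}\ \sum_{u\in V_t}\Big(\Ent\big(m_u(\pi_t)\big)-\Ent\big(m_u(\pi_t^+)\big)\Big)\le n_{t_0}\ln q. \]
The inner sum is zero when $t$ is not active. When $t$ is active, Pinsker's inequality shows that its expectation given $\pi_t$ is
\[ \sum_{u\in V_t}\E_y\,\mathrm{KL}\big(m_u(\pi_t^y)\,\big\|\,m_u(\pi_t)\big)\ge\frac{n_tJ_t}{2}>\delta n_t. \]
The sum of $n_t$ over the active nodes of $\mathcal T$ is $\sum_uN_u$, so $\E[\sum_uN_u]\le n_{t_0}\ln q/\delta$. By the choice of $R_0$, the set $Z=\{u\in V_{t_0}:N_u\ge R_0\}$ has expected size at most $\delta n_{t_0}$.

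If $t\in\mathcal T$ is blocked, then $V_t\subseteq Z$. Moreover, the sum of $c_tn_t$ over the nodes of $\mathcal T$ above any one leaf is less than $2^{e+1}$. Therefore
\[ \sum_{\substack{t\in\mathcal T\\ t\text{ blocked}}}\lambda_t\le\sum_{u\in Z}\ \sum_{t\in\mathcal T\,:\,u\in V_t}c_tn_t\le2^{e+1}|Z|, \]
which has expectation at most $\delta2^{e+1}n_{t_0}$. Charge $\delta2^{e+1}$ to each leaf of $V_{t_0}$. The sets $\mathcal T$ that charge a given leaf $u$ have distinct epochs, each at most $e(p(u))$. So $u$ is charged at most $4\delta\Omega_{p(u)}$ in total, and~\eqref{eq:degrees} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:reset}}

Let $U_t$ be the set of leaves $u\in V_t$ for which $p(u)$ is in a later band than $t$. It depends only on $\theta$. Condition on $\theta$ and $\pi_t^+$, and write $m=m(\pi_t^+)$. The function $g^t_{uv}$ vanishes unless $u$ and $v$ are below different children of $t$. So for $u,v\notin U_t$, Observation~\ref{obs:martingale}(b) gives
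\[ \E\big[g^t_{uv}(\bx_u,\bx_v)\big]=\sum_{a,b}g^t_{uv}(a,b)\,m_u(a)\,m_v(b). \]
At most $2n_t|U_t|$ ordered pairs remain, and for each of them the two sides differ by at most one. Thus the conditional expectation of $\lambda_tF_t(\bx)$ is at least $\lambda_tF_t(m)-2c_tn_t|U_t|$. It remains to bound the expectation of
\[ 2\sum_tc_tn_t|U_t|=2\sum_u\ \sum_{t\,:\,u\in U_t}c_tn_t. \]

Fix a leaf $u$. The band of $p(u)$ begins at epoch $e(p(u))-j$, where $j=(e(p(u))-\theta)\bmod B$ is uniform in $\{0,\dots,B-1\}$. The nodes $t$ with $u\in U_t$ form an initial segment of the path from the root to $u$. If the segment is nonempty, the inner sum equals $\Omega_{t'}$ for its last node $t'$, whose epoch is less than $e(p(u))-j$. So the inner sum is at most $2^{e(p(u))-j}\le2^{-j}\Omega_{p(u)}$, and its expectation is at most $(2/B)\Omega_{p(u)}\le2\delta\Omega_{p(u)}$. By~\eqref{eq:degrees}, the total expected loss is at most $4\delta\Lambda$. \qed

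\appendix

\section{Recovering a Metric from the Weights}

The following is the metrization argument of Frink~\cite{F37}, with the constants that we need.

\begin{lemma}\label{lem:metric}
Given $C$-transitive weights, one can compute in polynomial time a metric $d$ on $V$ satisfying~\eqref{eq:metric}.
\end{lemma}

\begin{proof}
Let $\ell(u,u)=0$. For $u\ne v$, let $\ell(u,v)=2^j$, where $j$ is the least integer with $w_{uv}\ge2^{-\beta j}$. Then
\[ \ell(u,v)^{-\beta}\le w_{uv}<\big(2/\ell(u,v)\big)^\beta. \]
A walk of at most three steps between distinct points contains a simple path of at most three steps. Applying transitivity at most twice, and using $C^2\le2^\beta$, gives
\begin{equation}\label{eq:three}
\ell(z_0,z_3)\le2\max\{\ell(z_0,z_1),\ell(z_1,z_2),\ell(z_2,z_3)\}\qquad\text{for all }z_0,z_1,z_2,z_3\in V.
\end{equation}

Let $d$ be the shortest-path metric of the lengths $\ell$, so that $d\le\ell$. We claim that the endpoints of any path of length $L$ satisfy $\ell(u,v)\le2L$. This is clear for paths of at most one step. In a longer path, choose a step such that the portions before and after it each have length at most $L/2$. By induction on the number of steps, $\ell$ is at most $L$ between the endpoints of each portion. It is also at most $L$ on the chosen step, so~\eqref{eq:three} proves the claim. Hence $d\le\ell\le2d$, and~\eqref{eq:metric} follows.
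\end{proof}

\end{document}
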